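\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\Gamma}
\def\al{\alpha}
\def\de{\delta}
\def\ve{\varepsilon}
\def\ph{\varphi}
\def\dd{\partial}
\def\bX{\bar X}
\def\F{\mathcal F}
\def\tSU{\widetilde{\operatorname{SU}}(1,1)}
\let\ge=\geqslant
\let\le=\leqslant
\let\emptyset=\varnothing
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bis}{Bis}

\begin{document}

\title{Fundamental Polyhedra for Pseudo-Riemannian Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
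We consider groups $\G$ of isometries acting properly discontinuously on a simply connected pseudo-Riemannian space form of non-zero curvature. We look for a $\G$-invariant polytope whose faces lie in the tangent hyperplanes at the points of one orbit, so that each face projects to a fundamental domain bounded by totally geodesic bisectors. Fischer and Pratoussevitch found such polytopes for certain standard Lorentz space forms of dimension three, using an elliptic element of large order. We prove that they exist for every co-compact group and every orbit, in every dimension and signature. This includes all non-standard closed anti-de Sitter manifolds. We also determine exactly which discrete subgroups of $\tSU$ admit such a polytope. All non-elementary subgroups do, with or without elliptic elements, and whether their level is finite or infinite.
\end{abstract}

\maketitle

\section{Introduction}

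We consider the simply connected complete pseudo-Riemannian manifold $X$ of signature $(p,q)$ and curvature $-1$. It is the universal cover of a quadric. Positive curvature reduces to this case by a change of sign of the metric, and the definite cases are classical, so we assume $p,q\ge1$. For $q=1$ we obtain the universal cover of anti-de Sitter space, and for $(p,q)=(2,1)$ the Lie group $\tSU$ with its biinvariant metric.

\medskip
In the definite case the tangent hyperplanes at the points of a discrete orbit bound a polytope, whose faces project onto the Dirichlet domains. In the indefinite case we look for a non-convex substitute: an invariant star-shaped polytope whose faces lie in these tangent hyperplanes. We call it a \emph{tangent polytope}. If the orbit is free, then a single face is a fundamental domain, and the wall between two tiles lies in the bisector of the corresponding points of the orbit. It is this structure that is in question. A polyhedral fundamental domain without it can always be pieced together from small simplices.

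\medskip
Th.~Fischer~\cite{Fi} discovered tangent polytopes for Fuchsian groups with torsion acting on $\operatorname{PSU}(1,1)$. A.~Pratoussevitch (\cite{Pr07}, Theorems A and B; see also~\cite{BPR}) constructed them for left translations by a discrete subgroup of $\tSU$ under two hypotheses. The \emph{level} of the subgroup, which is the index in the centre of its intersection with the centre, has to be a finite number $k$. Moreover its image in $\operatorname{PSU}(1,1)$ has to contain a rotation of order greater than $k$. The most general result known to us is her extension~\cite{Pr11} to bi-quotients $\G_1\backslash\tSU/\G_2$ with $\G_2$ cyclic, under similar hypotheses; see also~\cite{BTP}. All these space forms are standard and three-dimensional. The extension to the non-standard space forms of W.~Goldman~\cite{Go} and F.~Salein~\cite{Sa}, and to quadrics of higher dimension, is proposed in the concluding remarks of~\cite{Pr07}.

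\medskip
The main result of this paper, Theorem~A, is that \emph{every orbit of every properly discontinuous co-compact group of isometries of $X$ has a tangent polytope}. Closed Lorentz manifolds of constant curvature are complete~\cite{Kl}, so this applies to every closed anti-de Sitter manifold. Theorem~B lists all discrete subgroups of $\tSU$ that have a tangent polytope. It shows that both hypotheses of~\cite{Pr07} can be dropped for non-elementary groups. Theorem~C treats arbitrary properly discontinuous groups, at the price of using several orbits.

\medskip
We keep from \cite{Fi} and~\cite{Pr07} the idea of forming a union of intersections of half-spaces. Their intersections are regular prisms, built on a closed timelike geodesic through many points of the orbit. In general there is no such geodesic. We replace it by a covering condition on the compactification of $X$, and the main work is to verify this condition. We do so by a recurrence argument for null geodesics. For $q=1$ the proof is self-contained. For $q\ge2$ it uses the sharpness theorem of F.~Kassel and N.~Tholozan~\cite{KT}.

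\medskip
Section~\ref{analogues} explains the shape of the construction in dimension one. In section~\ref{prelim} we introduce the compactification and the strips which are to cover it. Section~\ref{elements} contains the construction. The three theorems are stated and proved in section~\ref{results}. Explicit formulas follow in section~\ref{examples}, and in section~\ref{remarks} we compare with other constructions and say what remains open.

\section{Low-Dimensional Analogues}
\label{analogues}

On the universal cover $\R$ of the circle, the tangent line at $s$ is described by the function equal to $\cos(\al-s)$ for $|\al-s|<\pi/2$ and to $0$ elsewhere. The circumscribed polygon for the orbit $\vartheta\Z$ is given by the \emph{maximum} of these functions. It exists precisely when the intervals $|\al-s|<\pi/2$ cover $\R$, that is, when $\vartheta<\pi$. This is the origin of the bound on the level in~\cite{Pr07}. On a branch of the hyperbola the corresponding functions are $\cosh(t-s)$. Their supremum over an orbit is infinite, and the polygon is given by their \emph{minimum}.

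\medskip
Both behaviours occur in $X$. We shall first take a maximum over a set of points large enough to make the result positive, and then a minimum over the group. The points of the first set need not be timelike related. Indeed, in $\tSU$ a broken line of spacelike segments can advance in time indefinitely.

\section{Preliminaries}
\label{prelim}

Let $V=\R^p\times\R^{q+1}$ with the form $\<(z,w),(z',w')\>=z\cdot z'-w\cdot w'$. A non-zero vector $a$ with $\<a,a\>\le0$ can be written uniquely as $r(y,\omega)$, where $r>0$, $\omega\in S^q$, and $y$ lies in the closed unit ball $\mathbb B\subset\R^p$. Let $\bar L$ be the universal cover of this set of vectors and let $\bX=\bar L/\R_+$. Thus
$$\bX=\mathbb B\times S^q\quad\text{for }q\ge2,\qquad \bX=\mathbb B\times\R\quad\text{for }q=1,$$
where in the second case the coordinates are $(y,\al)$ with $\omega=e^{i\al}$. We denote the image of $a\in\bar L$ in $V$ by $\hat a$ and write $\<a,b\>$ for $\<\hat a,\hat b\>$.

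The interior $X$ of $\bX$ is identified with the hypersurface $\<a,a\>=-1$ in the interior $L$ of $\bar L$. On it $r=(1-|y|^2)^{-1/2}$. Points of the boundary $\dd X$ are represented in $\bar L$ with $r=1$. The isometries of $X$ are the lifts of the elements of $\operatorname{O}(p,q+1)$, and they act on $\bar L$ and $\bX$. A \emph{slab} is a set $\mathbb B\times I$ with $I$ a compact interval if $q=1$, and the whole of $\bX$ if $q\ge2$. Slabs are compact.

\medskip
The \emph{strip} of a point $b\in\bX$ is the open set
\begin{align*}
U_b&=\{a\in\bX\mid\<a,b\><0\}&&\text{for }q\ge2,\\
U_b&=\{a\in\bX\mid|\al(a)-\al(b)|<\theta(a,b)\}&&\text{for }q=1,
\end{align*}
where $\theta(a,b)=\arccos(y(a)\cdot y(b))$. We have $a\in U_b$ if and only if $b\in U_a$.

Let $q=1$. Then $0<\theta(a,b)<\pi$ whenever $a$ or $b$ lies in $X$, and
$$-\<a,b\>=r(a)r(b)\big(\cos(\al(a)-\al(b))-\cos\theta(a,b)\big).$$
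Let $\de(y,\al)=(-y,\al+\pi)$. This is a lift of $-1$, and the set $\{a\mid\<a,b\><0\}$ is the disjoint union of the sets $\de^{2j}U_b$, $j\in\Z$. The pairs $(a,b)$ with $a\in U_b$ form the component of $\{\<a,b\><0\}$ which contains the diagonal of $X$. Hence $gU_b=U_{gb}$ for every isometry~$g$.

We write $a\succeq b$ if $\al(a)-\al(b)\ge\theta(a,b)$. Thus $a\notin U_b$ means that $a\succeq b$ or $b\succeq a$, and both hold only if $a=b\in\dd X$. In $X\times X$ these two relations define the two components of $\{a\notin U_b\}$, and we always have $\de a\succeq a$. An isometry therefore either commutes with $\de$ and preserves $\succeq$, or inverts $\de$ and reverses $\succeq$. Let $\G^+$ be the subgroup of the elements of the first kind in a group $\G$. Its index is at most two.

\medskip
For any $q$, a \emph{segment} is a path in $\bX$ obtained by lifting a straight segment in $\{a\in V\setminus\{0\}\mid\<a,a\>\le0\}$. A \emph{convex polytope} is a subset of $X$ obtained by lifting a closed convex polyhedral cone whose non-zero vectors are negative.

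\begin{lem}\label{segment}
\begin{enumerate}[(i)]
\item If neither end of a segment lies in $U_b$, then the segment is disjoint from $U_b$.
\item Let $q=1$, and let $\ell$ be a broken line of segments on which $\al$ takes all real values. If $b\in X$ or $\ell\subset X$, then some vertex of $\ell$ lies in $U_b$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\<\cdot,b\>$ is affine along the straight segment. If it is negative anywhere, then it is negative exactly on an interval containing an end. For $q=1$ this interval lies in just one of the sets $\de^{2j}U_b$. This proves (i). In (ii), a point $a\in\ell$ with $\al(a)=\al(b)$ has $\theta(a,b)>0$. So it lies in $U_b$, and (i) applies.
\end{proof}

\begin{lem}\label{height}
Let $q=1$.
\begin{enumerate}[(i)]
\item If $|\al(a)-\al(b)|\le c$, then $|\al(ga)-\al(gb)|\le c+2\pi$ for every isometry~$g$.
\item If $\al$ is unbounded on an orbit of a group $\G$, then there is $h\in\G^+$ such that $\al(ha)-\al(a)$ is bounded and at least $\pi$ on $\bX$.
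\end{enumerate}
\end{lem}

\begin{proof}
Choose $j\in\Z$ with $c+\pi\le j\pi<c+2\pi$. Then $\de^jb\succeq a\succeq\de^{-j}b$. The same holds for $ga$ and $gb$, which gives (i).

In (ii), fix $o$ with $\al(o)=0$. By (i) there is $h\in\G^+$ with $|\al(ho)|>6\pi$. If $|\al(a)|\le\pi/2$, then (i) shows that $\al(ha)-\al(a)$ differs from $\al(ho)$ by at most $3\pi$. As $h$ commutes with $\de$, this is true for all $a$. Now take $h$ or $h^{-1}$.
\end{proof}

\section{The Elements of the Construction}
\label{elements}

From now on $\G\subset\Isom(X)$ acts properly discontinuously. For $s\in X$ define $\ph_s:\bar L\to[0,\infty)$ to be $-\<\cdot,s\>$ over $U_s$ and $0$ elsewhere. This function is continuous and homogeneous of degree one, and $\ph_{gs}(ga)=\ph_s(a)$. As in~\cite{Pr07} we use the tangent hyperplane and the half-space
$$E_s=\{a\in L\mid\ph_s(a)=1\},\qquad H_s=\{a\in L\mid\ph_s(a)\le1\}.$$
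The \emph{bisector} of two distinct points $s,s'\in X$ is
$$\Bis(s,s')=\{a\in X\mid\ph_s(a)=\ph_{s'}(a)>0\}.$$
If it is not empty, then $\hat s\ne\hat s'$, and it is an open part of the totally geodesic hypersurface $\<a,s\>=\<a,s'\>$. The metric on it may be degenerate.

\medskip
Let $S\subset X$ be $\G$-invariant. A \emph{tangent polytope} for $(\G,S)$ is a set $P=\{a\in L\mid\Phi(a)\le1\}$, where the function $\Phi:L\to(0,\infty)$ is continuous, $\G$-invariant, homogeneous of degree one, and has the following property. Every point of $X$ has a neighbourhood $U$ and a finite set $S_U\subset S$ such that
$$\Phi(a)\in\{\ph_s(a)\mid s\in S_U\}\quad\text{for all }a\in U.$$
The \emph{faces} of $P$ are the sets $F_s=\Cl\Int(E_s\cap\dd P)$, with closure and interior taken in $\dd P$. Their radial projections to $X$ are the \emph{tiles} $\F_s$.

\begin{prop}\label{tiling}
Let $P$ be a tangent polytope for $(\G,S)$.
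\begin{enumerate}[(i)]
\item The projection $\dd P\to X$ is a $\G$-equivariant homeomorphism, and $\gamma\F_s=\F_{\gamma s}$.
\item The tiles form a locally finite covering of $X$, and each is locally a finite union of convex polytopes.
\item For $s\ne s'$ we have $\F_s\cap\F_{s'}\subset\Bis(s,s')$. In particular the interiors of the tiles are disjoint.
\item If $\G$ is co-compact, then each tile is a finite union of compact convex polytopes and meets only finitely many other tiles.
\end{enumerate}
\end{prop}

\begin{proof}
The inverse of the projection is $a\mapsto a/\Phi(a)$. This gives (i) and shows that $\F_s=\Cl\Int\{a\in X\mid\Phi(a)=\ph_s(a)\}$. On $\F_s$ we thus have $\ph_s=\Phi>0$, which gives~(iii).

Let $a\in X$. After shrinking $U$ and discarding those $s\in S_U$ with $\ph_s(a)=0$, we may assume that $U$ is a convex polytope on which all $\ph_s$, $s\in S_U$, are positive. They are then given on $U$ by distinct linear forms, and their bisectors cut $U$ into finitely many convex polytopes. In the interior of one of these cells no two of the functions agree. By continuity $\Phi$ coincides on the cell with a single $\ph_s$, and we label the cell by this $s$. Since bisectors are nowhere dense, for every $s\in S$ the tile $\F_s$ coincides in $\Int U$ with the union of the cells labelled $s$. This proves~(ii).

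Let $K$ be compact with $\G K=X$. Only finitely many tiles meet $K$, and stabilisers are finite. Hence $\F_s$ meets only finitely many translates of $K$. So it is compact, and (iv) follows from~(ii).
\end{proof}

If $S=\G o$ and $o$ has trivial stabiliser, then $\F_o$ is a fundamental domain, and Proposition~\ref{tiling} contains the conclusions of Theorems A and B of~\cite{Pr07}. So the problem is the existence of $P$. As $\Phi>0$, it is necessary that the strips $U_s$, $s\in S$, cover $X$. We show that it is sufficient that they cover $\bX$.

\medskip
Let $T\subset X$ and let $\Delta\subset\G$ be a subgroup preserving $T$. We call $(T,\Delta)$ \emph{admissible} if
\begin{enumerate}[(a)]
\item every slab contains only finitely many points of $T$,
\item the strips $U_s$, $s\in T$, cover $\bX$,
\item some orbit of $\G$ is contained in $\Delta Z$ for a slab $Z$.
\end{enumerate}

\begin{prop}\label{minmax}
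If $(T,\Delta)$ is admissible, then
\begin{equation}\label{P}
P=\bigcup_{\gamma\in\G}\ \bigcap_{s\in T}H_{\gamma s}
\end{equation}
is a tangent polytope for $(\G,\G T)$, with $\Phi=\min_{\gamma\in\G}\max_{s\in T}\ph_{\gamma s}$.
\end{prop}

\begin{proof}
Let $\Psi=\max_{s\in T}\ph_s$. By (a), only finitely many terms are non-zero over any given slab. So $\Psi$ is continuous on $\bar L$. It is positive by (b) and homogeneous of degree one. Hence for each slab $Z'$ there is $c>0$ with $\Psi\ge cr$ over $Z'$.

The function $\Psi\circ\gamma$ depends only on the coset $\Delta\gamma$. Let $K\subset X$ be compact. By (c) and Lemma~\ref{height}(i) there is a slab $Z'$ such that every coset has a representative $\gamma$ with $\gamma K\subset Z'$. For every $R$ the set $\{a\in X\cap Z'\mid r(a)\le R\}$ is compact, so only finitely many translates of $K$ meet it. Therefore, for every $R$, we have $\Psi\circ\gamma>R$ on $K$ for all but finitely many cosets. It follows that on $K$ the function $\Phi=\min_\gamma\Psi\circ\gamma$ is a minimum of finitely many maxima of finitely many $\ph_{\gamma s}$, and that it is positive. It is clearly $\G$-invariant.
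\end{proof}

\begin{lem}\label{select}
Let $S$ be a $\G$-invariant set whose strips cover $\bX$. Then there is an admissible pair $(T,\Delta)$ with $T\subset S$. The set $T$ can be chosen finite if $q\ge2$. It can be chosen as a finite union of orbits of a cyclic group $\Delta$ if $q=1$ and $\al$ is unbounded on the orbits of $\G$.
\end{lem}

\begin{proof}
For $q\ge2$ take a finite subcovering and $\Delta=1$. Let $q=1$. If $\al$ is unbounded on the orbits, let $\Delta$ be generated by the element $h$ of Lemma~\ref{height}(ii). Then $\Delta Z=\bX$ for some slab $Z$. Cover $Z$ by the strips of a finite set $T_0\subset S$ and put $T=\Delta T_0$. If $\al$ is bounded on the orbits, let $\Delta=1$. For each $j\in\Z$ cover $\mathbb B\times[j,j+1]$ by finitely many strips which meet it, and let $T$ consist of all the centres used.
\end{proof}

\section{The Main Results}
\label{results}

\begin{thmA}
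Let $\G\subset\Isom(X)$ act properly discontinuously and co-compactly, and let $o$ be any point of $X$. Then the strips of the orbit $\G o$ cover $\bX$, and for a suitable $T\subset\G o$ the set \eqref{P} is a tangent polytope for $(\G,\G o)$. If $o$ has trivial stabiliser, then $\F_o$ is a fundamental domain for $\G$ and a finite union of compact convex polytopes. Its translates form a locally finite family, and for $\gamma\ne\gamma'$ the intersection $\F_{\gamma o}\cap\F_{\gamma'o}$ lies in the totally geodesic hypersurface $\Bis(\gamma o,\gamma'o)$.
\end{thmA}

For the next theorem let $X=\tSU$, with unit element $e$ at $y=0$, $\al=0$. We identify $V$ with the real $2\times2$ matrices so that $\<a,a\>=-\det a$. Then $-\<g,a\>=\frac12\tr(\hat g^{-1}\hat a)$ for $g\in X$. Let $\rho_\vartheta$ be the element with $y=0$ and $\al=\vartheta$. It lifts a rotation of the unit disk through the angle $2\vartheta$. Left translation by $\rho_\vartheta$ adds $\vartheta$ to $\al$, and $\rho_\pi=\de$ generates the centre. Let $n_t=\exp(t\nu)$, where $\nu\ne0$ is nilpotent. Then $\hat n_t=1+t\nu$ and $|\al(n_t)|<\pi/2$. We fix the sign of $\nu$ so that $\al(n_t)<0$ for $t>0$. A subgroup is \emph{elementary} if it has a finite orbit in the closed unit disk.

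\begin{thmB}
Let $\G$ be a discrete subgroup of $\tSU$, of finite or infinite level, acting by left translations. There is a tangent polytope for $(\G,\G)$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\G$ is non-elementary;
\item $\G$ contains a conjugate of $\rho_\vartheta$ with $0<\vartheta<\pi$;
\item $\G$ is generated by a conjugate of $\de n_t$ with $t>0$.
\end{enumerate}
In these cases each tile $\F_g$ is a fundamental domain with the properties listed in Proposition~\ref{tiling}.
\end{thmB}

The groups treated in~\cite{Pr07} belong to case (ii).

\begin{thmC}
Every properly discontinuous group $\G\subset\Isom(X)$ has a tangent polytope \eqref{P} for a set $\G T$ of points with trivial stabilisers. The union of one tile from each orbit in $\G T$ is a fundamental domain. Finitely many orbits suffice, unless $q=1$ and $\al$ is bounded on the orbits of $\G$.
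\end{thmC}

\begin{proof}[Proof of Theorem C]
The points with trivial stabiliser form an invariant set $S$, which is dense by Baire's theorem. It meets every $U_b$, so its strips cover $\bX$. Apply Lemma~\ref{select} and Propositions \ref{minmax} and~\ref{tiling}.
\end{proof}

By the same three statements, only the first assertion of Theorem~A needs proof. Thus we have to show that the closed $\G$-invariant set
$$D=\{b\in\bX\mid U_b\cap\G o=\emptyset\}$$
is empty. For this we may replace $\G$ by a subgroup of finite index.

\medskip
Let $\Pi$ be the set of pairs $(a,b)\in X\times\dd X$ such that $a$ lies on the boundary of $U_b$. For $q\ge2$ this means $\<a,b\>=0$, and for $q=1$ it means $\al(a)-\al(b)=\pm\theta(a,b)$. For $(a,b)\in\Pi$ let $a+tb$, $t\in\R$, be the null geodesic through $a$ which lifts $\hat a+t\hat b$. By continuity $(a+tb,b)\in\Pi$, with the same sign $\pm$ if $q=1$. The geodesic tends to $b$ as $t\to+\infty$. For $q=1$ it tends to $\de^{\pm1}b$ as $t\to-\infty$. Each half of it, together with its limit, is a segment.

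\begin{lem}[Recurrence]\label{recurrence}
Let $\G$ be co-compact and let $Y\subset\Pi$ be closed and $\G$-invariant. If $Y$ contains a half-line $\{(a+\ve tb,b)\mid t\ge0\}$, where $\ve=\pm1$, then it contains a whole line $\{(a'+tb',b')\mid t\in\R\}$.
\end{lem}

\begin{proof}
Choose $\gamma_n\in\G$ such that the points $a_n=\gamma_n(a+\ve nb)$ stay in a compact set. The points $b_n=\gamma_nb\in\dd X$ then stay in a slab. Passing to a subsequence, we may assume that $(a_n,b_n)\to(a',b')$. Write $\gamma_n\hat b=\lambda_n\hat b_n$ with $\lambda_n>0$. Then $Y$ contains $(a_n+\ve tb_n,b_n)$ for all $t\ge-n\lambda_n$. The points $a+\ve nb$ leave every compact subset of $X$, so the $\gamma_n$ leave every finite subset of $\G$. By proper discontinuity the points $\gamma_na=a_n-\ve n\lambda_nb_n$ leave every compact subset of $X$. Hence $n\lambda_n\to\infty$, and we can pass to the limit for every $t$.
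\end{proof}

The next lemma adapts a familiar volume argument from affine geometry, compare~\cite{FGH}.

\begin{lem}\label{volume}
Let $q=1$ and let $\G$ be co-compact. Then there is no non-empty $\G$-invariant set $O\subset\dd X$ which meets every slab in a finite set.
\end{lem}

\begin{proof}
Suppose that $O$ is such a set. Let $W$ be the disjoint union of the sets $U_b\cap X$, $b\in O$. The group $\G$ acts properly discontinuously on $W$ and preserves volume. Only finitely many $U_b$ meet a given compact set, so $W/\G$ has finite positive volume. The set $U_b\cap X$ projects diffeomorphically onto $\{a\in V\mid\<a,a\>=-1,\ \<a,b\><0\}$. On it we consider the map
$$f(a)=\frac a2-\frac{3\,b}{4\<a,b\>}.$$
The formula is unchanged by rescaling $b$, so it is $\G$-equivariant. Choose a null vector $b^*$ with $\<b,b^*\>=-1$ and use the coordinates
$$a=\frac1u\Big(b^*+x+\frac{\<x,x\>+u^2}2\,b\Big),\qquad u>0,\quad x\in\{b,b^*\}^\perp.$$
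In them the metric is $(du^2+\<dx,dx\>)/u^2$, the volume element is $u^{-p-1}du\,dx$, and $f(x,u)=(x,2u)$. Thus $f$ induces a bijection of $W/\G$ which multiplies volume by $2^{-p}$. This is impossible.
\end{proof}

\begin{lem}\label{infinity}
Let $q=1$, and suppose that some slab contains $\gamma o$ for infinitely many $\gamma\in\G$. If $D$ is non-empty, then so is $D\cap\dd X$.
\end{lem}

\begin{proof}
Let $b\in D\cap X$. For these $\gamma$ the points $\gamma b$ lie in a slab by Lemma~\ref{height}(i), and they leave every compact subset of $X$. So they accumulate at a point of $D\cap\dd X$.
\end{proof}

\begin{proof}[Proof of Theorem A for $q=1$]
We may assume that $\G=\G^+$. Let $S=\G o$ and let $\bar S$ be its closure in $\bX$. Let $K$ be compact with $\G K=X$. By Lemma~\ref{height}, $\al$ is unbounded above and below on $S$. The closed non-compact set $\{\al=0\}\subset X$ meets $\gamma K$ for infinitely many $\gamma$, and the corresponding points $\gamma o$ lie in a slab.

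Suppose that $D\ne\emptyset$. Then $D'=D\cap\dd X$ is non-empty by Lemma~\ref{infinity}. For $b\in D'$ the open set $U_b$ is disjoint from $\bar S$. In each of two cases we shall construct a set $O$ forbidden by Lemma~\ref{volume}.

\medskip
\emph{Case 1: the set $\Lambda=D'\cap\bar S$ is non-empty.} Let
$$C=\bX\setminus\bigcup_{c\in\Lambda}U_c.$$
This set is closed and invariant. It contains $\bar S$, and hence $\Lambda$. Now $C\cap X$ is a non-empty proper closed subset of the connected space $X$. So it contains a limit $a$ of points $a_n\in U_{b_n}$ with $b_n\in\Lambda$. The $b_n$ lie in a slab, and we may assume that $b_n\to b\in\Lambda$. Since $a\notin U_b$, we obtain $(a,b)\in\Pi$. Both ends of the segment from $a$ to $b$ lie in $C$. By Lemma~\ref{segment}(i) the whole segment does.

Apply Lemma~\ref{recurrence} to $Y=\Pi\cap(C\times\Lambda)$. We obtain a null geodesic $\ell\subset C\cap X$ whose ends are a point $b'\in\Lambda$ and the point $\de^{\pm1}b'$. These ends lie in $C$. The two signs are exchanged by time reversal, so we assume that the second end is $\de b'$.

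Let $c\in\Lambda$. If $\al(b')<\al(c)<\al(\de b')$, then a point of $\ell$ has the same value of $\al$ as $c$, and so lies in $U_c$. This is excluded. Hence $\al(c)\le\al(b')$ or $\al(c)\ge\al(\de b')$. As $b'$ and $\de b'$ are not in $U_c$, it follows that $b'$ belongs to the invariant set
$$O=\{b\in\Lambda\mid\text{every }c\in\Lambda\text{ satisfies }b\succeq c\text{ or }c\succeq\de b\}.$$
Two distinct points $b_1,b_2\in O$ cannot satisfy both $b_1\succeq b_2$ and $b_2\succeq b_1$. Therefore $|\al(b_1)-\al(b_2)|\ge\pi$, which contradicts Lemma~\ref{volume}.

\medskip
\emph{Case 2: $D'\cap\bar S=\emptyset$.} For $b\in D'$ let
$$S_b=\{s\in S\mid s\succeq b\}=\{s\in S\mid\al(s)>\al(b)\}.$$
The map $b\mapsto S_b$ is equivariant. We claim that it is locally constant. Otherwise there are $b_n\to b$ in $D'$ and $s_n\in S$ with $\al(s_n)$ between $\al(b_n)$ and $\al(b)$. Then $\theta(s_n,b)\le|\al(s_n)-\al(b)|\to0$. So $s_n\to b$ and $b\in\bar S$, contrary to the assumption.

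Let $[b]$ be the fibre of this map through $b$. The fibres are open and closed in $D'$, so a slab meets only finitely many of them. Each fibre lies in a slab, because $\al$ is unbounded in both directions on $S$. So the fibres are compact. The set
$$Y=\{(a,b)\in\Pi\mid b\in D',\ a\succeq c\text{ for all }c\in[b]\}$$
is closed and invariant.

Choose $b$ at which $\al$ attains its maximum on a fibre, and let $a$ be the point with $y=0$ and $\al=\al(b)+\pi/2$. Then $(a,b)\in Y$, and also $\de b\succeq c$ for all $c\in[b]$. By Lemma~\ref{segment}(i) the half-line $a+tb$, $t\le0$, which runs from $a$ to $\de b$, avoids $U_c$. Being connected, it lies in $\{x\mid x\succeq c\}$. So $Y$ contains a half-line. By Lemma~\ref{recurrence} it contains a line $(a'+tb',b')$. Letting $t\to+\infty$, we find that $b'$ belongs to the invariant set
$$O=\{b\in D'\mid b\succeq c\text{ for all }c\in[b]\}.$$
This set has at most one point in each fibre, which again contradicts Lemma~\ref{volume}.
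\end{proof}

We turn to $q\ge2$, where we may assume that $\G\subset\operatorname{SO}_0(p,q+1)$. A co-compact group is infinite, and this forces $p\ge q+1$. Indeed, for $p\le q$ any two negative definite $(q+1)$-planes intersect, so the compact sphere $\{y=0\}$ meets all its translates.

We use the following known results. By \cite[Theorem~1.5]{KT}, a properly discontinuous co-compact group $\G$ is finitely generated, and the $(q+1)$-st singular value of $\gamma\in\G$ grows at least exponentially in the word length of $\gamma$. The next singular value is at most $1$. By \cite{KLP} or~\cite{BPS}, the group $\G$ is therefore word hyperbolic and Anosov. This provides (see also~\cite{GGKW}) a continuous equivariant map $\xi$ from the Gromov boundary $\dd\G$ to the space of isotropic $(q+1)$-planes in $V$ with two properties:
\begin{enumerate}[(1)]
\item $\xi(\eta)\cap\xi(\eta')=0$ for $\eta\ne\eta'$;
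\item if $\gamma_n\to\eta$, $\gamma_n^{-1}\to\eta'$ and $v_n\to v\notin\xi(\eta')^\perp$, then every limit of the lines $\R\gamma_nv_n$ lies in $\xi(\eta)$.
\end{enumerate}

\begin{lem}\label{irreducible}
If $q\ge2$ and $\G$ is co-compact, then $\G$ acts irreducibly on $V$.
\end{lem}

\begin{proof}
Every point of $\dd X$ is a limit of points $\gamma_nv_n$ with $v_n\to v\in X$. No negative vector is orthogonal to a maximal isotropic subspace $\xi(\eta')$. By (1) and (2), every null vector therefore lies in exactly one $\xi(\eta)$. So $\dd X=S^{p-1}\times S^q$ is the sphere bundle of the vector bundle $\xi$ over $\dd\G$. It is simply connected and the fibres are connected. Hence $\dd\G$ is connected and simply connected. In particular $\G$ is a non-elementary hyperbolic group, so its action on $\dd\G$ is minimal.

Suppose that $R$ is an invariant isotropic subspace of dimension $d\ge1$. The function $\eta\mapsto\dim(\xi(\eta)\cap R)$ is invariant and upper semicontinuous, so it is a constant $m\ge1$. Thus the sphere of $R$ is an $S^{m-1}$-bundle over $\dd\G$. For a small non-empty open set $\Omega\subset\dd\G$, the space $\Omega\times\R^{m-1}$ is a manifold of dimension $d-1$, while $\Omega\times\R^q$ is a manifold of dimension $p+q-1$. As $m-1\le q$, comparison of dimensions gives $d-m=p-1$. But $d\le q+1\le p$, so $d=p$ and $m=1$. Then $\dd\G$ is homeomorphic to $\R P^{p-1}$, which is not simply connected. So there is no such $R$.

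Now let $W\ne0,V$ be invariant. We have shown that $W\cap W^\perp=0$. One of the summands in $V=W\oplus W^\perp$ contains a positive vector while the other contains a negative one. Hence the invariant function $\<a_W,a_W\>$, where $a_W$ is the component of $a$ in $W$, is unbounded on $X$. This contradicts co-compactness.
\end{proof}

The following lemma is a form of a result of Y.~Benoist~\cite{Be}. We include a proof.

\begin{lem}\label{rankone}
Suppose that $\G$ acts irreducibly on $V$ and preserves a closed convex cone $C\ne0,V$. Then the closure $\Sigma$ of $\R_+\G$ in $\operatorname{End}(V)$ contains an element of rank one.
\end{lem}

\begin{proof}
By irreducibility $C$ spans $V$ and contains no line. Let $\tau$ be a non-zero element of least rank in the semigroup $\Sigma$, and let $W$ be its image. Let $\Sigma'$ be the closure of the semigroup $\{\tau\sigma|_W\mid\sigma\in\Sigma\}$. It is non-zero by irreducibility. For $\kappa\in\Sigma'$ we have $\kappa\tau\in\Sigma$, so $\kappa$ is zero or invertible. Since $\Sigma'$ is a closed cone, its elements of determinant $\pm1$ form a compact semigroup of invertible maps, that is, a compact group. This group preserves the cone $C\cap W\supset\tau C\ne0$. Averaging gives a fixed vector $v\ne0$. Then $\tau\gamma v\in\R v$ for all $\gamma\in\G$. As $\G v$ spans $V$, we obtain $W=\R v$.
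\end{proof}

\begin{proof}[Proof of Theorem A for $q\ge2$]
Let $C$ be the closed convex cone generated by $\G o$, and let $C^*=\{v\mid\<v,c\>\ge0\text{ for all }c\in C\}$. Suppose that $D\ne\emptyset$. Then $C^*\ne0$, so $C\ne V$. By Lemma~\ref{irreducible} both cones span $V$. Let $\tau=\lim t_n\gamma_n$ be an element of rank one given by Lemma~\ref{rankone}. We have $\<\tau u,\tau v\>=\lim t_n^2\<u,v\>$, and $\tau$ is singular. Hence $t_n\to0$, and the image of $\tau$ is a null line. This line contains the non-zero cones $\tau C\subset C$ and $\tau C^*\subset C^*$. So there are a null vector $v\in C^*\setminus\{0\}$ and a sign $\ve$ with $\ve v\in C$.

Let $\Lambda\subset\dd X$ be the closure of the orbit of the ray through $v$. Then $\Lambda\subset C^*$ and $\ve\Lambda\subset C$. The invariant closed convex cone
$$C'=\{a\in V\mid\<a,b\>\ge0\text{ for all }b\in\Lambda\}$$
contains $C$ and is different from $V$. By irreducibility it contains no line through the origin. It contains $o$, and so it does not contain $-o$. As $X$ is connected and $\Lambda$ is compact, there are $a\in C'\cap X$ and $b\in\Lambda$ with $\<a,b\>=0$. Since $\ve b\in C'$, the half-line $a+\ve tb$, $t\ge0$, lies in $C'$. Lemma~\ref{recurrence} now gives a whole line $a'+\R b'\subset C'$. Then $\R b'\subset C'$, which is a contradiction.
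\end{proof}

\begin{cor}\label{connected}
Let $\G$ be co-compact and let $o$ have trivial stabiliser. Then $\G$ has a compact fundamental polyhedron with connected interior whose boundary lies in finitely many bisectors of points of $\G o$.
\end{cor}

\begin{proof}
Call the components of the interiors of the tiles \emph{chambers}. By Proposition~\ref{tiling}, $\G$ permutes them freely with finitely many orbits. Join two chambers if their closures share a piece of hypersurface. The resulting graph is connected, because paths can be moved off cells of codimension two. A maximal connected set of pairwise inequivalent chambers therefore represents every orbit. The closure of its union is the required polyhedron.
\end{proof}

\begin{proof}[Proof of Theorem B]
We take $o=e$. Conjugations are isometries fixing $e$, so we may conjugate $\G$ freely. We first prove sufficiency. In cases (i) and (ii) we show that $D=\emptyset$ and then use Lemma~\ref{select} and Proposition~\ref{minmax}. In case (ii) the strips $|\al-j\vartheta|<\pi/2$ of the powers of $\rho_\vartheta$ cover $\bX$.

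\medskip
In case (i) suppose that $D\ne\emptyset$. By Lemma~\ref{height}(ii) we have $\G\subset\Delta Z$ for a slab $Z$ and a cyclic, possibly trivial, subgroup $\Delta$. A non-elementary group is not virtually cyclic, so $\G\cap Z$ is infinite. Lemma~\ref{infinity} gives a point $b\in D\cap\dd X$.

The group $X$ acts on the universal cover $\R$ of the circle of rays in $\R^2$, and the centre acts by translations through multiples of $\pi$. The matrix $\hat b$ has rank one, so $\<g,b\>=\lambda(\hat gv)$ for a non-zero vector $v\in\R^2$ and a non-zero linear form $\lambda$. Let $\eta\in\R$ lift the ray of $v$. The orbit map $g\mapsto g\eta$ is a fibration with connected fibres, and $U_b\cap X$ is a component of $\{g\mid\<g,b\><0\}$. Hence $U_b\cap X=\{g\mid g\eta\in I\}$ for an open interval $I$ of length $\pi$. The orbit $\G\eta$ avoids $I$.

Consider the components of $\R\setminus\overline{\G\eta}$ of length at least $\pi$. They form a non-empty locally finite family, which is ordered like an interval of $\Z$. The group $\G$ commutes with $\de$, so it permutes this family and preserves its order. It therefore acts on it through an abelian group. Thus $[\G,\G]$ fixes a finite end of such a component, and hence a point of the boundary circle of the disk. If $[\G,\G]$ acts trivially on the disk, then the image of $\G$ in $\operatorname{PSU}(1,1)$ is abelian. Otherwise $[\G,\G]$ has one or two fixed points on the circle, and $\G$ permutes them. In both cases $\G$ is elementary, a contradiction.

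\medskip
In case (iii) let $g=\de n_t$. The straight segment from $1$ to $\hat g=-1-t\nu$ consists of the non-zero matrices $(1-2x)-xt\nu$, $0\le x\le1$, which have non-negative determinant. Its lift starting at $e$ runs through the points $n_s$, $s\le0$, reaches $\dd X$ at $\al=\pi/2$, and continues through the points $\de n_s$, $s\ge t$, to $g$. Since $|\al(g^j)-j\pi|<\pi/2$, Lemma~\ref{segment}(ii) shows that the strips of the points $g^j$ cover $X$. This covering is locally finite. So $\Phi=\max_j\ph_{g^j}$ defines a tangent polytope.

\medskip
Conversely, let $\G$ be elementary and let $\Phi$ define a tangent polytope. The point $\rho_{\pi/2}$ lies in some strip $U_g$. Hence
\begin{equation}\label{between}
\G\text{ contains an element }g\text{ with }0<\al(g)<\pi,
\end{equation}
and the same holds for every conjugate of $\G$. An elementary group fixes a point of the disk, preserves a pair of boundary points, or fixes a boundary point \cite[\S5.1]{Bea}.

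If $\G$ fixes a point of the disk, we may assume that it consists of elements $\rho_\vartheta$. Then \eqref{between} gives (ii).

If $\G$ preserves a pair of boundary points, we may assume that it lies in $\<\rho_{\pi/2}\>\cdot A$, where $A$ is a hyperbolic one-parameter subgroup on which $\al=0$. Then $g\in\rho_{\pi/2}A$. Conjugation by $\rho_{\pi/2}$ inverts $A$, so $g$ is conjugate to $\rho_{\pi/2}$, and (ii) holds.

Suppose finally that $\G$ fixes the boundary point fixed by $N=\{n_t\}$. Then $[\G,\G]\subset N$. If $\G$ contains a lift of a hyperbolic element, then conjugation by it or by its inverse contracts $N$. By discreteness $\G$ is abelian, and we are in the preceding case. So we may assume that $\G\subset\<\de\>\times N$. If $\G\cap N$ is trivial, then $\G$ is cyclic. By \eqref{between} it contains $\de n_t$ for some $t>0$, and this element generates it. Thus (iii) holds.

It remains to exclude that $n_c\in\G$ for some $c>0$. Near the compact arc $\{n_x\mid0\le x\le c\}$, the function $\Phi$ takes its values among finitely many $\ph_s$. Those with $s\notin N$ vanish on the arc, so they do not occur near it. Choose $m\in X$ close to $e$ with $\tr(\nu\hat m)\ne0$. The continuous function $x\mapsto\Phi(n_xm)$ on $[0,c]$ then takes its values among finitely many functions
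$$\tfrac12\tr(\hat n_{x-t}\hat m)=\tfrac12\tr\hat m+\tfrac12(x-t)\tr(\nu\hat m),\qquad n_t\in\G.$$
Their graphs are disjoint, so it equals one of them. Hence $\Phi(n_cm)\ne\Phi(m)$, contrary to the invariance of $\Phi$.
\end{proof}

\section{Examples}
\label{examples}

The polytopes of~\cite{Pr07} are those of Proposition~\ref{minmax} with $T=\Delta=\<\rho_\vartheta\>$, $0<\vartheta<\pi$. We now give admissible pairs which need no elliptic element.

\medskip
\emph{Level one.} Let $\G\subset\tSU$ be non-elementary and contain $\de$, for instance the preimage of a surface group. Choose $A,B\in\G$ whose commutator has trace greater than $2$. Lifts of hyperbolic elements with axes at positive distance will do. The orthogonal complement of $1,\hat A,\hat B$ in $V$ is spanned by $\hat A\hat B-\hat B\hat A$. The determinant of this matrix is $2-\tr[\hat A,\hat B]<0$, so it is a positive vector. Hence no point of $\bX$ is orthogonal to all three matrices, and $T=\<\de\>\{e,A,B\}$, $\Delta=\<\de\>$ is admissible. We obtain
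$$\Phi(a)=\tfrac12\min_{\gamma\in\G}\max\big\{|\tr(\hat\gamma\hat a)|,\ |\tr(\hat A^{-1}\hat\gamma\hat a)|,\ |\tr(\hat B^{-1}\hat\gamma\hat a)|\big\}.$$

\medskip
\emph{Higher level.} Suppose that $\G\subset\tSU$ contains elements $A,B$ lying on hyperbolic one-parameter subgroups, with $\tr(\hat A\hat B)<-2$. Then $h=AB$ is the product of $\de^j$, with $j$ odd, and an element of a hyperbolic one-parameter subgroup. So $|\al(h^n)-nj\pi|<\pi/2$. The points $\dots,e,A,AB,ABA,\dots$ are the vertices of a broken line of spacelike segments on which $\al$ takes all values. By Lemmas \ref{segment}(ii) and~\ref{height}(i), the pair
$$T=\<AB\>\{e,A\},\qquad\Delta=\<AB\>$$
is admissible. Thus two orbits of a cyclic group suffice, however large the level is.

Every non-elementary group of finite level $k$ contains such elements. Take two hyperbolic elements of its image with axes at distance $d>0$. Their $k$-th powers have lifts in $\G$ which lie on one-parameter subgroups. After inverting one of them if necessary, powers of these lifts with translation lengths $2s$ and $2t$ satisfy
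$$\tfrac12\tr(\hat A\hat B)=\cosh s\cosh t-\cosh d\sinh s\sinh t,$$
which is less than $-1$ for large $s$ and $t$. This covers, for example, the lift of level $43$ of the triangle group $(5,7,9)$, which exists by the criterion in \cite[\S2]{BTP} and has no rotation of sufficiently large order for~\cite{Pr07}.

\medskip
\emph{Non-standard space forms.} Let $q=1$ and let $\G$ be any co-compact group containing $\de$. The closed quotients of $\operatorname{PSL}(2,\R)$ in \cite{Go} and~\cite{Sa} are of this kind. Choose points $s_1,\dots,s_m\in\G o$ whose images form a basis of the span of the orbit in $V$, so that $m\le p+2$. By Theorem~A no point of $\bX$ is orthogonal to all of them. Hence $T=\<\de\>\{s_1,\dots,s_m\}$, $\Delta=\<\de\>$ is admissible, and
$$\Phi(a)=\min_{\gamma\in\G}\max_{1\le i\le m}|\<a,\gamma s_i\>|.$$

\section{Concluding Remarks}
\label{remarks}

\begin{enumerate}[1)]
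\item Proposition~\ref{minmax} can be regarded as a piecewise linear version of the pseudo-Riemannian Dirichlet domain of F.~Kassel and T.~Kobayashi \cite[Definition-Lemma~4.20]{KK}. For $q\ge2$ their construction amounts to minimising $r(\gamma a)$, so its walls lie on quadrics. T.~Barbot~\cite{Ba} constructs Dirichlet domains for globally hyperbolic anti-de Sitter spacetimes, which are quotients of proper open subsets. Crooked planes bound fundamental domains for many, but not all, proper actions of free groups on three-dimensional anti-de Sitter space~\cite{DGK16}. The two values of $\ve$ in our proof for $q\ge2$ correspond to the negative and positive limit sets of~\cite{DGK18}.

\item Neither of our two covering conditions characterises the existence of a tangent polytope. In case (iii) of Theorem~B a polytope exists, although the points of $\dd X$ over the line $\R\nu$ are not covered. The strips of the group generated by $\de$ and $n_1$ cover $X$, although no polytope exists. For groups which are neither co-compact nor groups of left translations, we have only the necessary and the sufficient condition of section~\ref{elements}.

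\item The polytope depends on the choice of $T$. As in~\cite{Pr07}, we do not prove that the tile $\F_o$ is connected or that it contains $o$. The connected polyhedron of Corollary~\ref{connected} is assembled from parts of several tiles. We do not know whether $T$ can always be chosen so that $\F_o$ itself is a ball. We have not treated flat space forms, nor the finiteness of the number of walls for non-compact quotients.
\end{enumerate}

\end{document}
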